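\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{The Generalized Landauer Bound as a Ceiling on the\\ Entropy of Ferromagnetic Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy lost by a one-pattern Hopfield network in its ordering transition equals the generalized Landauer expression for erasure with errors, and this identity has been proposed as a universal law. We show that the law valid for all ferromagnetic networks of bits is an inequality, with the Landauer expression as the upper limit. For any graph, any ferromagnetic couplings and any temperature, the entropy removed by an aligning field never exceeds the Landauer expression evaluated on the actual error probabilities. Equivalently, the multi-information of an Ising ferromagnet is nonincreasing in each field. The limit is approached precisely in mean-field networks. For ordering by cooling on the $d$-dimensional lattice we derive the $1/d$ correction to the identity, with a remainder $O(1/d^2)$ that is uniform through the critical point. For large $d$ it puts the entropy loss below the Landauer value as well, except possibly in a window of relative width $O(1/d)$ below the critical temperature.
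\end{abstract}
\maketitle

Resetting a register has a price. Landauer \cite{lan} showed that bringing one unknown bit to a standard value removes an entropy $k\ln 2$, and therefore releases a heat of at least $kT\ln 2$. The price drops when the reset may fail with probability $p$ \cite{gam}. In units of $k$, which we use for all entropies, it becomes
\begin{equation}
-\Delta S=\ln 2-H(p)\ ,
\label{landauer}
\end{equation}
where $H(p)=-p\ln p-(1-p)\ln(1-p)$.

Diamantini and Trugenberger \cite{dt} observed that an ordering transition is also an imperfect reset. They considered a Hopfield network with one stored pattern, which is the Curie--Weiss model, and showed that the entropy lost per neuron on cooling from $T_c$ is exactly (\ref{landauer}), with $p=(1-m)/2$ and $m$ the order parameter. They then argued that the same formula must hold in any continuous transition. The idea was later carried over to continuous spins \cite{dgt}, and the costs of driving associative memories \cite{roo} and interacting registers \cite{rol} have since been studied at finite speed.

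The bits of the Curie--Weiss model, however, are asymptotically independent in each phase. In a general network with error probabilities $p_i$, the information-theoretic and the thermodynamic entropy differ by the multi-information
\begin{equation}
I=\sum_i H(p_i)-S\ \ge 0\ .
\label{multi}
\end{equation}
A process removes more entropy than the Landauer value if $I$ grows and less if $I$ shrinks. Positivity of $I$ does not tell which happens. The bounds of Biskup and Chayes \cite{bc} imply that $I$ is $O(1/d)$ per spin on the $d$-dimensional lattice, and Basak and Mukherjee \cite{bm} gave a general sufficient condition for the mean-field free energy to be exact. For the zero-field square lattice, Erb and Ay \cite{ea} used the exact solution to show that $I$ is largest at $T_c$. We know of no earlier result that fixes the sign of the correction for a general network.

In this paper we prove that resetting a ferromagnet with a field always shrinks $I$. The generalized Landauer expression is thus a ceiling on the entropy removed, in every ferromagnetic network and at every temperature, the critical one included. We determine when the ceiling is reached and recover the identity of \cite{dt} as an equality case. We then turn to cooling with short-range couplings, where the proposed identity fails, and compute its leading correction.

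Consider $N$ neurons $s_i=\pm1$ with Boltzmann weight $e^{\Phi(s)}/Z$, where
\begin{equation}
\Phi=\sum_{i<j}J_{ij}s_is_j+\sum_i h_is_i\ ,\qquad J_{ij}\ge0\ ,\ \ h_i\ge0\ .
\label{model}
\end{equation}
The matrix $J$ is symmetric with zero diagonal, and $\beta=1/kT$ is absorbed in $J_{ij}$ and $h_i$. By the gauge transformation $s_i\to\sigma_is_i$, this covers every network that stores a pattern $\sigma$ in synapses $J_{ij}\sigma_i\sigma_j$ and is cued by fields $h_i\sigma_i$. In \cite{dt} all the $J_{ij}$ are equal. We write $\langle X;Y\rangle$ for a thermal covariance and set
\[
m_i=\langle s_i\rangle\ ,\quad \chi_{ij}=\langle s_i;s_j\rangle\ ,\quad b_i={\rm artanh}\,m_i\ ,
\]
and $p_i=(1-m_i)/2$. Our main result is the following.

{\it For every network (\ref{model}) and every neuron $l$,
\begin{equation}
\frac{\partial I}{\partial h_l}\le 0\ .
\label{main}
\end{equation}
Hence, if the fields are raised from $h_i\ge0$ to $h_i'\ge h_i$ at fixed temperature,
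\begin{equation}
0\le S-S'\le\sum_i\left[H(p_i)-H(p_i')\right]\ .
\label{ceiling}
\end{equation}}

When the initial fields vanish, $p_i=1/2$ and each term on the right is the expression (\ref{landauer}). The left inequality in (\ref{ceiling}) is just Griffiths' second inequality \cite{gks}, since $\partial S/\partial h_l=-\langle s_l;\Phi\rangle$. The content lies in the right one.

The proof uses an inequality of Lebowitz \cite{leb}. We need it for two replicas in different fields, so we recall its derivation by the method of Ellis and Monroe \cite{em}. Let $s$ and $s'$ be independent replicas with the same couplings, in the fields $h_j+g_j$ and $h_j-g_j$ respectively, where $h_j,g_j\ge0$. Put $t=(s+s')/2$ and $q=(s-s')/2$. The logarithm of the joint weight is
\begin{equation}
2\sum_{i<j}J_{ij}(t_it_j+q_iq_j)+2\sum_j(h_jt_j+g_jq_j)\ .
\label{pair}
\end{equation}
We denote averages and covariances in this two-replica system by square brackets. For all $j$ and $l$,
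\begin{equation}
[\,q_l\,]\ge0\ ,\qquad [\,t_j;q_l\,]\le0\ .
\label{leb}
\end{equation}

To see this, take a second, independent pair $(\tilde t,\tilde q)$ and set $A=t+\tilde t$, $B=t-\tilde t$, $C=\tilde q+q$, $D=\tilde q-q$. The total exponent is
\begin{align*}
&\sum_{i<j}J_{ij}(A_iA_j+B_iB_j+C_iC_j+D_iD_j)\\
&\qquad+2\sum_j(h_jA_j+g_jC_j)\ .
\end{align*}
On expanding the exponential, the average of any monomial becomes a nonnegative combination of products of single-site sums of $A^aB^bC^cD^e$. The sixteen states of a site are invariant under reversing $(t,\tilde t)$, reversing $(q,\tilde q)$, and exchanging the two pairs. A single-site sum therefore vanishes unless the four exponents have the same parity. If they are even it is nonnegative. If they are odd it is again nonnegative, because $t^2+q^2=1$ gives $ABCD=(t^2-\tilde t^2)^2$. In particular $[C_l]=2[q_l]$ and $[B_jD_l]=-2[t_j;q_l]$ are nonnegative, which is (\ref{leb}).

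We can now prove (\ref{main}). Since $dH(p_i)/dm_i=-b_i$,
\begin{equation}
\frac{\partial I}{\partial h_l}=\langle s_l;\Phi\rangle-\sum_i b_i\chi_{il}\ .
\label{der}
\end{equation}
Take two identical replicas, $g=0$, and let
\[
W_i=h_i+\sum_jJ_{ij}t_j
\]
be the average of their local fields at neuron $i$. Then $\Phi(s)-\Phi(s')=2\sum_iq_iW_i$. A covariance is half the mean product of replica differences, so $\chi_{il}=2[q_iq_l]$ and
\begin{equation}
\frac{\partial I}{\partial h_l}=2\sum_i\left[\,q_l\,q_i\,(W_i-b_i)\,\right]\ .
\label{der2}
\end{equation}

The $i$-th term receives contributions only when the replicas disagree at $i$. The two ways of disagreeing contribute equally, and each has probability $(1-m_i^2)/4$. Let $[\,\cdot\,]_i$ be the average conditioned on $s_i=+1$, $s_i'=-1$. Then $\chi_{il}=(1-m_i^2)[q_l]_i$ and
\begin{align}
\frac{\partial I}{\partial h_l}=\sum_i(1-m_i^2)\Big\{&[\,q_l;W_i\,]_i\nonumber\\
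&+[\,q_l\,]_i\big([W_i]_i-b_i\big)\Big\}\ .
\label{der3}
\end{align}
Under this conditioning the other $N-1$ neurons form a system of the type (\ref{pair}), with $g_j=J_{ij}$. Thus (\ref{leb}) gives $[q_l]_i\ge0$ and $[q_l;W_i]_i\le0$. For $l=i$ both statements are trivial, as $q_i=1$.

It remains to show that $[W_i]_i\le b_i$. Let $Z_i(u)$ be the partition function of the network without neuron $i$, in the fields $h_j+uJ_{ij}$. Let $[\,\cdot\,]_{i,u}$ be the two-replica average for that network with $g_j=uJ_{ij}$, so that $[\,\cdot\,]_{i,1}=[\,\cdot\,]_i$. The odds of $s_i=+1$ are $e^{2b_i}=e^{2h_i}Z_i(1)/Z_i(-1)$, whence
\begin{equation}
b_i=h_i+\frac12\ln\frac{Z_i(1)}{Z_i(-1)}=\int_0^1[W_i]_{i,u}\,du\ .
\label{integral}
\end{equation}
By (\ref{pair}) and a second use of (\ref{leb}), for $u\ge0$,
\begin{equation}
\frac{d}{du}[W_i]_{i,u}=2\sum_{j,n}J_{ij}J_{in}\,[\,t_j;q_n\,]_{i,u}\le0\ .
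\label{mono}
\end{equation}
The integrand in (\ref{integral}) is therefore smallest at $u=1$, and $b_i\ge[W_i]_i$. Both terms in (\ref{der3}) are nonpositive. This proves (\ref{main}), and integration gives (\ref{ceiling}).

The same formula shows how far a network stays below the ceiling. In $[q_l;W_i]_i=\sum_jJ_{ij}[q_l;t_j]_i$, keep only the term $j=l$. Since $q_lt_l=0$, we get
\begin{equation}
-\frac{\partial I}{\partial h_l}\ \ge\ \sum_{i\ne l}J_{il}\,\chi_{il}\,[\,t_l\,]_i\ .
\label{rem}
\end{equation}
Suppose that the field $h$ is uniform and that $\sum_jJ_{ij}\le K$ for all $i$. We bound the last two factors in turn.

Given all other neurons, $s_i$ and $s_l$ have covariance $8\sinh(2J_{il})/z^2$, where their two-spin partition function obeys $z\le4e^{2(K+h)}$. Their conditional means are increasing functions of the other neurons, and so are positively correlated \cite{fkg}. Hence $\chi_{il}\ge J_{il}\,e^{-4(K+h)}$.

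The local fields of the two replicas at $l$ differ by at most $2K$, so $t_l\ne0$ has probability at least $1/(1+\cosh2K)\ge e^{-2K}/2$. Given the set of sites where $t\neq0$, the $t$ variables on it form an Ising ferromagnet in the field $2h$. Griffiths' inequality then yields $[t_l]_i\ge\frac12e^{-2K}\tanh2h$.

Let $\mathcal D=I(h)-I(h')$ be the amount by which the entropy removed between $h$ and $h'>h$ falls short of the Landauer value. Summing (\ref{rem}) over $l$ and integrating, we find
\begin{equation}
\mathcal D\ge c\ {\rm tr}J^2\ ,\qquad c=\frac{e^{-6K}}{2}\int_h^{h'}\!e^{-4x}\tanh2x\,dx\ .
\label{lower}
\end{equation}

For a bound in the other direction, note that $I$ is the relative entropy of the Gibbs distribution with respect to the product of its marginals. Adding the reverse relative entropy gives exactly $\sum_{i<j}J_{ij}\chi_{ij}$. For $h>0$, concavity of $m_i(h)$ \cite{ghs} implies $\sum_j\chi_{ij}\le1/h$. Therefore
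\begin{equation}
\mathcal D\le I(h)\le\frac1{2h}\sum_i\max_jJ_{ij}\le\frac{\sqrt{N\,{\rm tr}J^2}}{2h}\ .
\label{upper}
\end{equation}
Equations (\ref{lower}) and (\ref{upper}) settle the question of equality.

{\it For fixed $K$ and $0<h<h'$, the Landauer expression gives the entropy removed per neuron as $N\to\infty$ if and only if ${\rm tr}J^2/N\to0$. If each neuron has $n$ synapses of strength $K/n$, the deficit per neuron is of exact order $1/n$.}

The condition on ${\rm tr}J^2$ is the mean-field condition of \cite{bm}. In particular, the ceiling (\ref{ceiling}) cannot be lowered for the class of all ferromagnets.

Let us pass to translation-invariant, finite-range couplings on $\mathbb Z^d$, with $K=\sum_jJ_{ij}$. We write $\psi$, $\bar S$ and $\bar I$ for $\ln Z$, $S$ and $I$ per spin. For $h>0$ the Gibbs state is unique, $\psi$ is analytic in $h$, and $m$ and $\bar S$ are the limits of their values on large tori \cite{fv}. By $h=0$ we mean the limit $h\downarrow0$, which selects the phase with $m\ge0$. The inequalities (\ref{ceiling}) and (\ref{lower}) survive both limits.

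On a torus, (\ref{main}) and (\ref{der}) summed over $l$ read
\begin{equation}
\beta\,\frac{\partial m}{\partial\beta}\ \le\ ({\rm artanh}\,m-h)\,\frac{\partial m}{\partial h}\ ,
\label{pde}
\end{equation}
where the $\beta$ derivative acts on the couplings at fixed reduced field $h$. The standard inequality of this type, a basic tool in the theory of critical exponents \cite{abf}, has $Km$ in place of the bracket. Since ${\rm artanh}\,m-h\le Km$ \cite{tho}, (\ref{pde}) strengthens it. At the critical point and for $h\to0$, the bracket is at most $m[1+o(1)]$, so one gains a factor of at least $K_c$, the critical value of $K$. On the square lattice $K_c\simeq1.76$.

The ceiling also governs continuous transitions at zero field when they are driven by Hebbian synapses. Take any such lattice ferromagnet above its own critical temperature, with zero-field susceptibility $\chi_0$, and add a coupling $\kappa/N$ between all pairs. Let $\lambda$ be a factor multiplying the local couplings. Gaussian linearization of the Hebbian term and Laplace's method give, for $\ln Z$ per spin,
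\[
P(\lambda,\kappa)=\max_x\left\{\psi(\lambda,\kappa x)-\kappa x^2/2\right\}\ .
\]
The local magnetization is strictly concave in $h>0$. The maximum is thus at $x=0$ for $\kappa\le\kappa_c=1/\chi_0$. Above $\kappa_c$ it is at the two nonzero solutions $\pm m$ of $x=\partial_h\psi(\lambda,\kappa x)$, which grow continuously from zero. The entropy per spin is
\[
P-\lambda\partial_\lambda P-\kappa\partial_\kappa P=\psi-\lambda\partial_\lambda\psi-\kappa m^2\ ,
\]
which is that of the local ferromagnet in the field $h=\kappa m$. By (\ref{ceiling}) and (\ref{lower}), for every $\kappa>\kappa_c$,
\begin{equation}
\bar S(\kappa_c)-\bar S(\kappa)\le\ln2-H(p)\ ,
\label{hebb}
\end{equation}
with equality if and only if the local couplings vanish. In that case raising $\kappa$ is the same as cooling, and (\ref{hebb}) is the result of \cite{dt}.

The sign of the couplings matters. Take three neurons with equal, very strong inhibitory synapses. At zero field six states are occupied and $p=1/2$. A field that is large, but small compared with the synapses, leaves three states, with $p=1/3$. The entropy removed is $\ln2$, while the Landauer value is only $3[\ln2-H(1/3)]=\ln(32/27)$. The ceiling is therefore a property of ferromagnets and does not follow from information theory alone.

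We now consider cooling in the nearest-neighbour model on $\mathbb Z^d$, with coupling $J=K/2d$ per bond and $K=K_cT_c/T$. The magnetization vanishes at $T_c$ \cite{yan,ads}, so
\begin{equation}
\bar S(T_c)-\bar S(T)=\ln2-H(p)-\bar I(T_c)+\bar I(T)\ .
\label{cool}
\end{equation}
Here $\bar I(T_c)>0$ by (\ref{lower}), whereas $\bar I(T)\le H(p)\to0$ as $T\to0$. The identity proposed in \cite{dt} thus fails in every finite dimension $d\ge2$. In high dimension we can say precisely what replaces it.

{\it For every $K_0$, uniformly in $K\le K_0$ and $h\ge0$,
\begin{equation}
\bar S=H(p)-\frac{K^2(1-m^2)^2}{8d}+O(d^{-2})\ ,
\label{expansion}
\end{equation}
where $m$ is the exact magnetization of the lattice model.}

The $1/d$ term is the one predicted by formal expansions around mean-field theory \cite{tap,gy}. What is new is the control of the remainder, which holds at the critical point and in the ordered phase. As in \cite{bc}, we estimate the fluctuations of the local field by reflection positivity, but one order further. It suffices to treat $h>0$ and large $d$. Until (\ref{expansion}) is proved, all implied constants depend only on $K_0$.

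Let $\hat D(\theta)=d^{-1}\sum_{a=1}^d\cos\theta_a$, and let $\int$ denote the average over the Brillouin zone. Gaussian domination \cite{fss} states that, for real $f$ with finite support,
\begin{equation}
\Big\langle e^{\sum_xf_x(s_x-m)}\Big\rangle\le\exp\Big(\frac1{2K}\int\frac{|\hat f|^2}{1-\hat D}\Big)\ .
\label{gd}
\end{equation}
On an even torus this holds, in any uniform field, for $f$ of zero sum. The form (\ref{gd}) follows by subtracting from $f$ its spatial mean and letting the torus grow, since the mean spin converges to $m$ in probability for $h>0$. The sum in the exponent is thus sub-Gaussian. Its norms $\|\cdot\|_r=\langle|\cdot|^r\rangle^{1/r}$ are at most a constant, depending on $r$, times $(K^{-1}\!\int|\hat f|^2/(1-\hat D))^{1/2}$.

We also need
\begin{equation}
\int\frac{\hat D^{2n}}{1-\hat D}=O(d^{-n})\ ,\qquad n=1,2\ .
\label{rw}
\end{equation}
This follows from the Cauchy--Schwarz inequality. Indeed $\int\hat D^{4n}=O(d^{-2n})$, because $\hat D$ is a mean of $d$ independent, bounded, centred variables. Moreover $\int(1-\hat D)^{-2}$ is at most its finite value at $d=5$, by Jensen's inequality applied to the average over all sets of five directions.

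Write the local field at $x$ as $h+J\sum_{y\sim x}s_y=\phi+\delta_x$, where $\phi=h+Km$ is its mean. Set $\tau=\tanh\phi$ and $w=1-\tau^2$. Applying (\ref{gd}) with $\hat f=K\hat D$ and with $\hat f=K^2\hat D^2$ gives
\begin{equation}
\|\delta_0\|_r=O(d^{-1/2})\ ,\qquad\Big\|J\sum_{x\sim0}\delta_x\Big\|_r=O(d^{-1})\ .
\label{norms}
\end{equation}
Given all other spins, $s_x$ has mean $\tanh(\phi+\delta_x)$. Since $|\delta_x|\le2K_0$, we have, uniformly in $\phi$,
\begin{equation}
\tanh(\phi+\delta)=\tau+w\Big\{\delta-\tau\delta^2+(\tau^2-\tfrac13)\delta^3+O(\delta^4)\Big\}\ .
\label{taylor}
\end{equation}

To obtain the moments of $\delta_0$, split it as $X+Y$, with
\begin{align*}
X&=J\sum_{x\sim0}\big(s_x-\tanh(\phi+\delta_x)\big)\ ,\\
Y&=J\sum_{x\sim0}\big(\tanh(\phi+\delta_x)-m\big)\ .
\end{align*}
Since $m=\langle\tanh(\phi+\delta_x)\rangle$, each term of $Y$ equals $w\delta_x+O(\delta_x^2+\langle\delta_0^2\rangle)$. By (\ref{norms}), $\|Y\|_4=O(d^{-1})$, and so $\|X\|_4=O(d^{-1/2})$.

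No two neighbours of the origin are adjacent. Given all the remaining spins, $Y$ is therefore fixed and $X$ is a sum of $2d$ independent centred terms of size at most $2J$. It follows that $\langle XY\rangle=\langle XY^2\rangle=0$, that $\langle X^3\rangle=O(d^{-2})$, and that
\[
\langle X^2\rangle=\frac{K^2}{2d}\Big(1-\big\langle\tanh^2(\phi+\delta_0)\big\rangle\Big)\ .
\]
The last average is $m^2+O(d^{-1})$, and $|\langle X^2Y\rangle|\le\|X\|_4^2\|Y\|_2=O(d^{-2})$. Collecting terms,
\begin{equation}
\langle\delta_0^2\rangle=\frac{K^2(1-m^2)}{2d}+O(d^{-2})\ ,
\label{moments}
\end{equation}
while $\langle\delta_0^3\rangle$ and $\langle\delta_0^4\rangle$ are both $O(d^{-2})$.

Averaging (\ref{taylor}) now gives $m=\tau+w\epsilon$, with $\epsilon=-\tau\langle\delta_0^2\rangle+O(d^{-2})$. The addition formula for $\tanh$ turns this into ${\rm artanh}\,m-\phi={\rm artanh}(\epsilon/(1-\tau\epsilon))$, that is,
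\begin{equation}
\phi-{\rm artanh}\,m=\frac{K^2m(1-m^2)}{2d}+O(d^{-2})\ .
\label{onsager}
\end{equation}
Let $\gamma$ be the covariance of two neighbouring spins. Multiplying (\ref{taylor}) by $\delta_0$ before averaging gives
\begin{equation}
K\gamma=\langle s_0;\delta_0\rangle=\frac{K^2(1-m^2)^2}{2d}+O(d^{-2})\ .
\label{cov}
\end{equation}

Since $\bar S=\psi-hm-K(m^2+\gamma)/2$, we can write
\begin{equation}
\bar I=\frac{K\gamma}2-R\ ,\qquad R=\psi-H(p)-hm-\frac{Km^2}{2}\ .
\label{split}
\end{equation}
The Gibbs variational principle gives $R\ge0$, and $\bar I\ge0$ gives $R\le K\gamma/2$. Hence $R\to0$ as $h\to\infty$. Also $dR/dh=-(\phi-{\rm artanh}\,m)\,dm/dh$. Integrating (\ref{onsager}) over the magnetization from $m$ to $1$, we obtain
\[
R=\frac{K^2(1-m^2)^2}{8d}+O(d^{-2})\ .
\]
Together with (\ref{cov}) and (\ref{split}), this proves (\ref{expansion}).

To apply this to cooling we need $K_c=1+O(d^{-1})$. The bound $K_c\ge1$ follows from ${\rm artanh}\,m\le Km$. The other follows from (\ref{rw}) and from (\ref{gd}) for a single site, which gives $K(1-m^2)\le1+\int\hat D^2/(1-\hat D)$. Thus $\bar I(T_c)=1/8d+O(d^{-2})$, and for $T<T_c$ with $T_c/T$ bounded, (\ref{cool}) becomes
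\begin{align}
\bar S(T_c)-\bar S(T)={}&\ln2-H(p)+O(d^{-2})\nonumber\\
&-\frac1{8d}\Big[1-\frac{T_c^2}{T^2}(1-m^2)^2\Big]\ .
\label{final}
\end{align}
Duminil-Copin and Tassion \cite{dct} proved that $1-m^2\le(T/T_c)^2$ below $T_c$. The bracket in (\ref{final}) is therefore at least $1-T/T_c$, and the correction dominates the remainder once $1-T/T_c$ exceeds a constant times $1/d$.

Very low temperatures need a separate, cruder estimate. From (\ref{split}) and $|\tanh(\phi+\delta)-\tau|\le w|\delta|e^{2|\delta|}$,
\[
\bar I\le\frac{K\gamma}2\le\frac w2\big\langle\delta_0^2\,e^{2|\delta_0|}\big\rangle\le{\rm const}\cdot w\,\nu\,e^{4\nu}\ .
\]
Here $\nu=K\int\hat D^2/(1-\hat D)$, and the last step uses Cauchy--Schwarz and (\ref{gd}). For $T\le T_c/2$ we have $m\ge1/2$ and so $w\le4e^{-K}$. For large $d$ we have $4\nu\le K/2$. Hence $\bar I\le{\rm const}\cdot Ke^{-K/2}/d$, with an absolute constant. This is less than $1/16d$, and so less than $\bar I(T_c)$, for all $K$ above a suitable absolute $K_0$. Using (\ref{final}) for $K\le K_0$, we reach the following conclusion.

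{\it There is an absolute constant $C$ such that, for all large $d$ and all $0<T\le(1-C/d)\,T_c$, the entropy lost on cooling from $T_c$ is strictly less than $\ln2-H(p)$. The largest discrepancy over all $T<T_c$ is $1/8d+O(d^{-2})$.}

In two dimensions the same inequality holds for every $T<T_c$, by the theorem of Erb and Ay. Combined with (\ref{main}), their theorem also shows that the critical point maximizes the multi-information over the whole temperature--field plane. The deficit there is large: with $\varepsilon=1-T/T_c$, the entropy loss is of order $\varepsilon\ln(1/\varepsilon)$ \cite{ons}, while the Landauer expression is of order $\varepsilon^{1/4}$ \cite{yan}. We expect the cooling inequality to hold at all $T<T_c$ in every dimension. We have not proved it in the window $(1-C/d)\,T_c<T<T_c$, nor throughout the ordered phase in intermediate dimensions such as $d=3$. Our results are also limited to binary spins.

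None of this conflicts with Landauer's principle, which bounds the heat by the entropy actually removed. An interacting register in equilibrium holds less than one bit per neuron, because part of its content is redundant. Inequality (\ref{main}) says that, in a ferromagnet, aligning the bits can only use up this redundancy and never creates more. The least heat needed to recall a stored pattern isothermally with given error probabilities is therefore largest for independent bits. The Hopfield network of \cite{dt} attains the Landauer value because it has no extensive redundancy to begin with.

\end{document}
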